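# Classifying algebras for Hopf-cyclic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connes and Moscovici proved that a Hopf algebra with an involutive twisted antipode defines a cocyclic module, which maps to the cochains of every algebra carrying an action and an invariant trace. We prove that, in characteristic zero, this cocyclic module embeds in the cochains of a single such algebra, whose cyclic homology over $\mathbb Q$ is exactly the dual of the Hopf-cyclic cohomology. This holds for every bialgebra and all stable coefficients. Over an algebraic extension of $\mathbb Q$, finite-dimensional Hopf-cyclic cohomology is therefore the ordinary cyclic cohomology of an algebra, and it accounts for all natural characteristic classes. The realization statement fails over every other field of characteristic zero.

## 1. Introduction

### Known results

Connes and Moscovici introduced the cocyclic module $H^\natural_\delta$ in [CM1], assuming that $H$ has enough nondegenerate actions. The main theorem of [CM2] (Theorem 3; see also Crainic [Cr]) says that $\tilde S^2=1$ suffices for the cyclic relations.

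That theorem was extended to modular pairs in involution $(\delta,\sigma)$ in [CM3]. Hajac, Khalkhali, Rangipour and Sommerhäuser [HKRS] extended it to stable anti-Yetter–Drinfeld coefficients, which were found independently by Jara and Ştefan [JŞ]. Kaygun [K] extended it to bialgebras with stable coefficients. There are also versions for bialgebroids [BŞ], which we do not consider.

These results construct a cocyclic module. They do not say whether some action detects all its cohomology, or whether actions have other natural characteristic classes. The results I know on the size of the characteristic map concern particular actions, as in [CM1] and [KS]. Menichi [Me] proved that the map preserves Lie and Batalin–Vilkovisky structures. He also obtained injectivity in Hochschild cohomology when $H$ is dual to a symmetric Frobenius Hopf algebra in which $S^2$ is conjugation by a group-like element.

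We answer both questions, for all bialgebras and all stable coefficients.

### Definitions

Let $k$ be a field of characteristic zero, and write $V^*$ for the $k$-linear dual of $V$. Let $H$ be a $k$-bialgebra. Let $M$ be a right $H$-module and left $H$-comodule which is *stable*, meaning $m_{(0)}m_{(-1)}=m$. No other compatibility is assumed.

An *$H$-algebra* is a $k$-algebra, not necessarily unital, with a left $H$-module structure such that $h(ab)=h_{(1)}(a)h_{(2)}(b)$. It is *unital* if it has a unit and $h(1)=\varepsilon(h)1$. A *trace* on it is a linear map $\tau:M\otimes A\to k$ satisfying
$$\tau(mh\otimes a)=\tau(m\otimes h(a)),\qquad \tau(m\otimes ab)=\tau\big(m_{(0)}\otimes b\,m_{(-1)}(a)\big).\tag{1}$$
We call $(A,\tau)$ a *traced algebra*. Morphisms are equivariant, trace-preserving homomorphisms. They need not preserve units.

Put $P^n=M\otimes H^{\otimes(n+1)}$ and
$$t(m\otimes h^0\otimes\dots\otimes h^n)=m_{(0)}\otimes h^1\otimes\dots\otimes h^n\otimes m_{(-1)}h^0 .$$
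The coface $\delta_i:P^{n-1}\to P^n$ applies $\Delta$ to $h^i$ for $i<n$, and $\delta_n=t\delta_0$. The codegeneracy $\sigma_i$ applies $\varepsilon$ to $h^{i+1}$. Let $R^n$ be the kernel of $P^n\to M\otimes_HH^{\otimes(n+1)}$, where $H$ acts diagonally, and set
$$X^n=P^n\Big/\sum_{j\ge0}t^jR^n .$$

This is Kaygun's quotient, written for right modules. If $H$ has bijective antipode and $M$ is anti-Yetter–Drinfeld, then $tR^n\subset R^n$, so $X^n=M\otimes_HH^{\otimes(n+1)}$ [HKRS, §2]. If $M=k$ is given by a modular pair in involution, then $X=H^\natural_{(\delta,\sigma)}$ and (1) defines $\delta$-invariant $\sigma$-traces. The case $\sigma=1$ is that of [CM2].

Let $C^n(A)$ be the space of $(n+1)$-linear forms on $A$ over $k$. The *characteristic map* $\gamma:X^n\to C^n(A)$ is
$$\gamma(m\otimes h^0\otimes\dots\otimes h^n)(a_0,\dots,a_n)=\tau\big(m\otimes h^0(a_0)\cdots h^n(a_n)\big).$$
Cohomology is taken over $k$. We write $HH^{\mathbb Q}_*(A)$ and $HC^{\mathbb Q}_*(A)$ for the homology of $A$ regarded as a $\mathbb Q$-algebra.

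### New results

**Theorem A.** *For every $k,H,M$ as above there is a unital traced algebra $A$ with the following properties.*

1. *The map $\gamma$ identifies $X$ with a cocyclic submodule of $C^\bullet(A)$. It is injective in Hochschild, cyclic and periodic cyclic cohomology.*
2. *For all $n$, the transpose of $\gamma$ gives isomorphisms*
$$HH_n^{\mathbb Q}(A)\cong HH^n(X)^*,\qquad HC_n^{\mathbb Q}(A)\cong HC^n(X)^* .$$
3. *If $k$ is algebraic over $\mathbb Q$, then $\gamma:HC^n(X)\to HC^n(A)$ is the canonical embedding of $HC^n(X)$ in its bidual. In particular, it is an isomorphism whenever $HC^n(X)$ is finite-dimensional. The same holds for $HH^n$.*

Some finiteness is needed for an isomorphism in (3), since $HC^n(A)$ is a dual space and never has countably infinite dimension.

Call a unital traced algebra *classifying* if $\gamma:HC^*(X)\to HC^*(A)$ is bijective.

**Corollary B.** *Suppose that every $HC^n(X)$ is finite-dimensional.*

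1. *If $(H,M)$ is defined over an algebraic extension of $\mathbb Q$, then it has a classifying algebra over $k$. For example, $k$ may be $\mathbb C$.*
2. *Let $k$ be algebraic over $\mathbb Q$. Suppose that a class $c(B)\in HC^n(B)$ is assigned to every traced algebra $B$, compatibly with pullback along morphisms. Then there is a unique $\xi\in HC^n(X)$ with $c(B)=\gamma(\xi)$ for all $B$.*

The arithmetic hypothesis for the existence of classifying algebras cannot be dropped.

**Theorem C.**

1. *If $k$ is not algebraic over $\mathbb Q$, then $H=k[\mathbb Z]$ has a character $\delta$ with $\tilde S^2=1$ and finite-dimensional Hopf-cyclic cohomology groups, but with no classifying algebra.*
2. *Let $q\in\mathbb C^\times$ not be a root of unity. Then $\mathcal O_q(SL_2)$, with its modular character, has a classifying algebra over $\mathbb C$ if and only if $q$ is an algebraic number.*

Theorem A is an analogue of the Kan–Thurston theorem [KT]; compare [RSW] for K-theory. The algebra $A$ is large and purely algebraic, and we claim no topology or positivity for it.

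The proof has two parts. In §3 we compute the homotopy colimit of the cyclic complexes of all traced algebras, and find the dual of the complex of $X$. In §4 we realize this homotopy colimit by one algebra.

Several ideas are borrowed. Step 1 of §3 adapts Pirashvili's vanishing lemma from functor homology. Lemma 3 uses a Toeplitz-type extension, and §5 uses the Karoubi–Wagoner cone. The obstruction in §6 is a first-order form of Getzler's Gauss–Manin connection.

## 2. Preliminaries

Let $\mathcal C(A)$ be Connes' complex of $A$ **over $\mathbb Q$**. In degree $n$ it is the quotient of $A^{\otimes_{\mathbb Q}(n+1)}$ by the image of $1-(-1)^nt$. It is functorial for all homomorphisms, commutes with directed unions, and computes $HC_*^{\mathbb Q}(A)$. We use the same notation for Connes' complex of any graded space with faces and cyclic operators.

We use the following standard facts.

* **(F1)** A morphism of cyclic or cocyclic modules is an isomorphism on all Hochschild groups if and only if it is one on all cyclic groups [L, Ch. 2].
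* **(F2)** On unital algebras, cyclic homology takes finite products to direct sums, and inner automorphisms act trivially. A corner embedding $A\to M_N(A)$ induces an isomorphism, whose inverse is the generalized trace [L, Chs. 1, 2, 4].
* **(F3)** If $E$ is unital and homomorphisms $f,g:E\to B$ satisfy $f(E)g(E)=g(E)f(E)=0$, then $(f+g)_*=f_*+g_*$. This follows from (F2) by factoring $f+g$ through $E\times E$.
* **(F4)** An ideal $I\subset A$ that is a directed union of unital algebras is homologically unital. Hence there is a long exact sequence for the cyclic homology of $I$, $A$ and $A/I$ [W].

**Unitalization.** A trace on $A$ extends naturally to $A^+=A\oplus k1$ by $\tau(m\otimes1)=0$. The only nontrivial case of (1) is $b=1$, and it follows from stability:
$$\tau(m_{(0)}\otimes m_{(-1)}(a))=\tau(m_{(0)}m_{(-1)}\otimes a)=\tau(m\otimes a).\tag{2}$$

**The transposed characteristic map.** Consider first $\gamma$ on $P^\bullet$. By (1), it kills $R^n$ and satisfies
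$$\gamma(tx)(a_0,\dots,a_n)=\gamma(x)(a_n,a_0,\dots,a_{n-1}).$$
So it descends to $X^n$. It commutes with cofaces by the Leibniz rule, and with codegeneracies if $A$ is unital.

Next, $t^{n+1}(m\otimes x)=m_{(0)}\otimes m_{(-1)}\cdot x$, which equals $m\otimes x$ modulo $R^n$. Thus $t^{n+1}=1$ on $X^n$.

Put $Y_n=(X^n)^*$, and denote the transpose of $t$ again by $t$. Define
$$\chi=\chi_\tau:A^{\otimes_{\mathbb Q}(n+1)}\to Y_n,\qquad \chi(a_0,\dots,a_n)(x)=\gamma(x)(a_0,\dots,a_n).$$

**Free algebras.** The forgetful functor from $H$-algebras to $\mathbb Q$-vector spaces has the left adjoint
$$F(V)=\bigoplus_{r\ge1}(H\otimes_{\mathbb Q}V)^{\otimes_k r}.$$

**Lemma 1.** *Restricting $\chi_\tau$ to generators is a bijection from traces on $F(V)$ to families of $\mathbb Q$-linear maps $\varphi_n:V^{\otimes_{\mathbb Q}(n+1)}\to Y_n$, $n\geq 0$, such that*
$$\varphi_n(v_n,v_0,\dots,v_{n-1})=t\,\varphi_n(v_0,\dots,v_n).\tag{3}$$

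*Proof.* A linear form on $M\otimes F(V)$ is a family of such maps with values in $(P^n)^*$, subject to no condition. The first identity in (1) says that the values kill $R^n$. It implies (3) for $n=0$, by (2).

The second identity, for $a$ of length one, is (3) for $n\ge1$. If this identity holds for $a$ and for $a'$, with all $b$ and $m$, then it holds for $aa'$:
$$\tau(m\otimes aa'b)=\tau\big(m_{(0)}\otimes b\,m_{(-2)}(a)\,m_{(-1)}(a')\big)=\tau\big(m_{(0)}\otimes b\,m_{(-1)}(aa')\big).$$
Finally, given (3), killing $R^n$ is equivalent to killing all $t^jR^n$. ∎

Let $Z_n$ be the space of families $(z_w)$ in $Y_n$, indexed by the orderings $w=(w_0,\dots,w_n)$ of $\{0,\dots,n\}$, such that $z_{(w_n,w_0,\dots,w_{n-1})}=tz_w$. Since $t^{n+1}=1$,
$$Z_n=\bigoplus_\omega Z_n^\omega,\qquad Z_n^\omega\cong Y_n,\tag{4}$$
where $\omega$ runs over the cyclic orders on $\{0,\dots,n\}$.

By Lemma 1, $Z_n$ is the space of traces on $F(\mathbb Qv_0\oplus\dots\oplus\mathbb Qv_n)$ supported in multidegree $(1,\dots,1)$. In particular,
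$$\text{every } y\in Y_n \text{ equals } \chi_\tau(v_0,\dots,v_n) \text{ for some trace on } F(\mathbb Q^{n+1}).\tag{5}$$
Hence $\sum_jt^jR^n$ is the common kernel of the characteristic maps of all unital traced algebras. So all the operators descend to $X$ and satisfy the cyclic relations there. Thus $X$ is a cocyclic module, $Y$ is a cyclic module, and $HC_n(Y)=HC^n(X)^*$.

## 3. The homotopy colimit of all traced algebras

In this section tensor products are over $\mathbb Q$.

Fix an infinite cardinal $\kappa\ge|k|,|H|,|M|$. Call an algebra or vector space *small* if its cardinality is at most $\kappa$. Let $\mathcal A$ and $\mathcal V$ be skeleta of the categories of small $H$-algebras and small $\mathbb Q$-vector spaces.

Let $G(A)$ be the space of traces on $A$, and let $\mathbb Q[G](A)$ be the $\mathbb Q$-vector space with basis the set $G(A)$. Both are presheaves on $\mathcal A$.

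Let $N$ be a presheaf of vector spaces on a small category, and let $\Phi$ be a covariant functor to vector spaces or nonnegative chain complexes. We write $N\otimes^L\Phi$ for their derived tensor product over that category. It is computed by resolving either variable, or by the bar complex
$$\bigoplus_{A_0\to\dots\to A_p}N(A_p)\otimes\Phi(A_0).$$
Linearized representable functors are projective, and tensoring with one of them is evaluation at the representing object.

**Proposition 2.** *The map $[\tau]\otimes c\mapsto\chi_\tau(c)$ induces a quasi-isomorphism*
$$\mathbb Q[G]\otimes^L_{\mathcal A}\mathcal C\longrightarrow\mathcal C(Y).$$

We need three formal facts.

**(T1)** *If $L$ is left adjoint to $U$, then $N\otimes^L(\Phi\circ U)\simeq(N\circ L)\otimes^L\Phi$.*

Indeed, precomposition with $L$ is exact and sends the presheaf represented by $A$ to the one represented by $UA$.

**(T2)** *Let $\theta$ be a natural endomorphism of the identity functor. If $\Phi(\theta)$ is a scalar $c$ and $N(\theta)-c$ is invertible, then $N\otimes^L\Phi\simeq0$.*

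Indeed, $N(\theta)$ and $\Phi(\theta)$ induce the same map on Tor.

**(T3)** *Let $\eta:\mathrm{Id}\to U$ be a natural transformation of endofunctors. If $N(\eta):NU\to N$ has a natural section $s$ and $\Phi U$ is acyclic, then $N\otimes^L\Phi\simeq0$.*

Indeed, consider the endomorphism
$$\nu\otimes(A_0\to\dots\to A_p)\otimes x\longmapsto s\nu\otimes(UA_0\to\dots\to UA_p)\otimes\Phi(\eta)x$$
of the bar complex. It factors through the acyclic complex $N\otimes^L\Phi U$. It is also homotopic to the identity, by the prism operator
$$\sum_i(-1)^i\,s\nu\otimes(A_0\to\dots\to A_i\to UA_i\to\dots\to UA_p)\otimes x .$$

For a $\mathbb Q$-vector space $W$, let $I(W)$ be the augmentation ideal of the group algebra $\mathbb Q[W]$. Let $\mathcal B(W)$ be the positive part of the normalized bar complex of the group $W$, with $I(W)^{\otimes j}$ placed in degree $j-1$. The rational homology of the abelian group $W$ is its exterior algebra, so naturally in $W$,
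$$H_{j-1}\mathcal B(W)=\Lambda^jW\qquad(j\ge1).\tag{6}$$
The map $I(W)\to H_0\mathcal B(W)=W$ sends $[w]-[0]$ to $w$.

### Step 1. We may replace $\mathbb Q[G]$ by $G$

Call a presheaf $N$ on $\mathcal A$ *good* if $N(0)=0$ and $N(A^+)\to N(A)$ has a natural section. By unitalization of traces, all positive tensor powers of $G$ and of $I(G)$ are good. We claim that
$$(N_1\otimes N_2)\otimes^L_{\mathcal A}\mathcal C\simeq0\quad\text{for good }N_1,N_2.\tag{7}$$

The diagonal $\mathcal A\to\mathcal A^2$ is left adjoint to the product. By (T1), the left side of (7) is
$$\big(N_1(A_1)\otimes N_2(A_2)\big)\otimes^L_{\mathcal A^2}\mathcal C(A_1\times A_2).$$
The inclusions and projections give a natural splitting
$$\mathcal C(A_1\times A_2)=\mathcal C(A_1)\oplus\mathcal C(A_2)\oplus\Phi(A_1,A_2).$$
The constant functor $\mathbb Q$ is represented by the zero algebra, so $N_i\otimes^L_{\mathcal A}\mathbb Q=N_i(0)=0$. By the Künneth formula, the first two summands contribute nothing. By (F2), $\Phi(A_1^+,A_2^+)$ is acyclic, so the third contributes nothing by (T3). This proves (7).

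Apply $-\otimes^L_{\mathcal A}\mathcal C$ to the maps $I(G)\to\mathcal B(G)\to G$. The first becomes a quasi-isomorphism, since (7) kills the terms $I(G)^{\otimes j}$ for $j\ge2$. So does the second, since (7) kills the homology presheaves $\Lambda^jG$ for $j\ge2$, which are summands of $G^{\otimes j}$.

Finally $\mathbb Q[G]=\mathbb Q\cdot[0]\oplus I(G)$, and the first summand contributes $\mathcal C(0)=0$. Hence $[\tau]\mapsto\tau$ induces
$$\mathbb Q[G]\otimes^L_{\mathcal A}\mathcal C\simeq G\otimes^L_{\mathcal A}\mathcal C .$$

### Step 2. $G\otimes^L_{\mathcal A}A^{\otimes(n+1)}$ is $Z_n$, concentrated in degree zero

The functor $\mathcal A\to\mathcal V^{n+1}$, $A\mapsto(A,\dots,A)$, has the left adjoint $(V_i)\mapsto F(\bigoplus V_i)$. By (T1), we must compute
$$N\otimes^L_{\mathcal V^{n+1}}(V_0\otimes\dots\otimes V_n),\qquad N=G\big(F(\textstyle\bigoplus V_i)\big).$$

By Lemma 1, $N=\prod_dN_d$, where $d=(d_0,\dots,d_n)$ runs over the multidegrees. Let $\theta_i$ be multiplication by $2$ on $V_i$ and the identity on the other variables. It acts on $N_d$ by $2^{d_i}$ and on $V_0\otimes\dots\otimes V_n$ by $2$.

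Group the factors with $d\ne(1,\dots,1)$ according to the first index $i$ with $d_i\neq1$. On the $i$-th of these finitely many groups, $\theta_i-2$ is invertible. By (T2), only the factor
$$N_{\mathbf 1}=\operatorname{Hom}(V_0\otimes\dots\otimes V_n,Z_n)$$
contributes. It is additive in each variable.

Consider $\Xi=\mathcal B(V_0)\otimes\dots\otimes\mathcal B(V_n)$. By (6), $H_0\Xi=V_0\otimes\dots\otimes V_n$. The higher homology is a sum of functors $\bigotimes_i\Lambda^{j_i}V_i$ with some $j_i\ge2$, and $N_{\mathbf1}\otimes^L-$ kills these by (T2). So it remains to compute $N_{\mathbf1}\otimes^L\Xi$.

The term $\bigotimes_iI(V_i)^{\otimes j_i}$ of $\Xi$ is projective. It is the summand of the functor represented by $(\mathbb Q^{j_0},\dots,\mathbb Q^{j_n})$ cut out by the idempotent
$$\prod_{i,l}(1-[p_{il}]),$$
where $p_{il}$ sets the $l$-th coordinate of $\mathbb Q^{j_i}$ to zero. By additivity, $1-[p_{il}]$ acts on $N_{\mathbf1}$ through the projection onto that coordinate. The idempotent therefore acts as zero if some $j_i\ge2$, and as the identity if all $j_i=1$. Thus
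$$N_{\mathbf1}\otimes^L\Xi=N_{\mathbf1}(\mathbb Q,\dots,\mathbb Q)=Z_n.$$

The resulting isomorphism $Z_n\to G\otimes_{\mathcal A}A^{\otimes(n+1)}$ sends a multilinear trace $z$ to $z\otimes(v_0\otimes\dots\otimes v_n)$. The map
$$\tau\otimes(a_0\otimes\dots\otimes a_n)\longmapsto\big(\chi_\tau(a_{w_0},\dots,a_{w_n})\big)_w\tag{8}$$
is a left inverse, and hence is the inverse.

The natural faces $d_i$ and cyclic operators on $A^{\otimes(\bullet+1)}$ now induce faces and cyclic operators on $Z$. Since $\mathcal C_n(A)$ is a natural direct summand of $A^{\otimes(n+1)}$, we obtain
$$G\otimes^L_{\mathcal A}\mathcal C\simeq\mathcal C(Z).$$
By (8), the map of the proposition is induced by the projection $Z\to Y$ onto the summand of (4) belonging to the standard cyclic order. Its kernel $Z'$ is the sum over all other cyclic orders.

### Step 3. $\mathcal C(Z')$ is acyclic

Call $i\in\{0,\dots,n\}$ a *break* of $\omega$ if the $\omega$-successor of $i$ is not $i+1$ modulo $n+1$. The standard order is the only one without a break.

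Formula (8) describes $d_i$ on $Z_n^\omega$.

* If $i$ is a break, then $d_i=0$.
* Otherwise $d_i$ merges the neighbouring letters $i,i+1$ of $\omega$, and applies the corresponding face of $Y$. All breaks survive, with the evident renumbering.

Let $z\in Z_n^\omega$, and let $g$ be the least break of $\omega$. Form a cyclic order $\omega^+$ by raising the letters greater than $g$ by one and inserting a new letter $g+1$ immediately after $g$. Its least break is $g+1$.

Let $sz\in Z_{n+1}^{\omega^+}$ be obtained from $z$ by the degeneracy of $Y$ that inserts this letter. The relations between $t$ and the degeneracies show that $sz$ does not depend on the ordering chosen to represent $\omega$. This defines $s$ on all of $Z'$.

The description of the faces and the simplicial identities in $Y$ give
$$d_gsz=z,\qquad d_{g+1}sz=0,\qquad d_gz=0,$$
$$d_isz=sd_iz\quad(i<g),\qquad d_{i+1}sz=sd_iz\quad(g<i\le n).$$
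When $d_iz\neq0$, its least break is $g-1$ if $i<g$, and $g$ if $i>g$.

Put $hz=(-1)^gsz$ and $b=\sum(-1)^id_i$. Then
$$bhz=z+\sum_{i<g}(-1)^{i+g}sd_iz-\sum_{i>g}(-1)^{i+g}sd_iz=z-hbz.$$
The same calculation works for the differential $b'$, which omits the last face. If $g<n$, it omits the matching terms $d_{n+1}sz$ and $sd_nz$. If $g=n$, the omitted terms are zero.

So all columns of the cyclic bicomplex of $Z'$ are exact. Over $\mathbb Q$ its rows resolve $\mathcal C(Z')$, which is therefore acyclic. Since $\mathcal C$ is exact over $\mathbb Q$, the map $\mathcal C(Z)\to\mathcal C(Y)$ is a quasi-isomorphism. This proves Proposition 2. ∎

## 4. Realizing the homotopy colimit

**Lemma 3.** *For morphisms $f,g:E\to B$ of traced algebras, there is an injective morphism $j:B\to B'$ into a unital traced algebra such that $(jf)_*=(jg)_*$ on $HC^{\mathbb Q}_*$. The construction is functorial in the diagram $E\rightrightarrows B$.*

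*Proof.* First replace the diagram by $E^+\rightrightarrows B^+$. We may thus assume that $E$ is unital. Let
$$D=\big\{(e,(b_i)_{i\in\mathbb Z})\in E\times B^{\mathbb Z}:\ b_i=f(e)\text{ for }i\gg0,\ \ b_i=g(e)\text{ for }i\ll0\big\},$$
with componentwise operations. Define
$$\tau_D\big(m\otimes(e,(b_i))\big)=\sum_{i\in\mathbb Z}\big(\tau_B(m\otimes b_i)-\tau_E(m\otimes e)\big).$$
The sum is finite because $f$ and $g$ preserve traces. Each summand satisfies (1), so $\tau_D$ is a trace. The shift $\alpha$ of the index $i$ is an equivariant automorphism of $D$ preserving $\tau_D$.

Let $B'=D^+\rtimes_\alpha\mathbb Z$, with implementing unit $u$. Set
$$h(du^l)=h(d)u^l,\qquad \tau\Big(m\otimes\sum_l d_lu^l\Big)=\tau_{D^+}(m\otimes d_0).$$
The first identity in (1) is clear. The second needs checking only for $a=du^l$ and $b=d'u^{-l}$. There it reads
$$\tau_{D^+}\big(m\otimes d\,\alpha^l(d')\big)=\tau_{D^+}\big(m_{(0)}\otimes d'\,\alpha^{-l}(m_{(-1)}(d))\big),$$
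which follows from (1) in $D^+$ and shift invariance.

Let $j(b)\in D$ have $b$ in position $0$ and all other components zero, including the $E$-component. Then $j$ is an injective morphism of traced algebras.

Let $r(e)\in D$ have $E$-component $e$, with $g(e)$ in the negative positions, $0$ in position $0$, and $f(e)$ in the positive positions. The homomorphism $r$ is orthogonal to $jf$ and to $jg$. Moreover $r+jf$ and $r+jg$ differ by a shift, which is inner in $B'$. By (F2) and (F3),
$$r_*+(jf)_*=r_*+(jg)_* .$$
Cancel $r_*$. Every step of the construction is functorial. ∎

Call a traced algebra $B$ *saturated* if, for every small traced algebra $E$:

* there is a morphism $E\to B$;
* any two morphisms $E\to B$ induce the same map on $HC_*^{\mathbb Q}$.

Let $\mathcal T$ be the small category of traced algebras $(E,\tau)$ with $E\in\mathcal A$.

**Lemma 4.**

(a) *Every morphism $u:B\to B'$ of saturated algebras induces an isomorphism on $HC^{\mathbb Q}_*$.*

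(b) *Every diagram $(E_p)$ of traced algebras indexed by a poset admits a natural map to a diagram $(B_p)$ of saturated algebras. Each $B_p$ can be chosen to be a directed union of unital algebras.*

*Proof.* (a) Every traced algebra is the directed union of its small $H$-subalgebras.

A class of $B'$ comes from a small $E\subset B'$. Choose a morphism $v:E\to B$. Then $uv$ and the inclusion of $E$ induce the same map, so the class lies in the image of $u_*$.

Now let $c$ be a class of a small $E\subset B$ that dies in $B'$. It dies in a small $E'\subset B'$ containing $u(E)$. Choose a morphism $v:E'\to B$. Then $vu|_E$ and the inclusion of $E$ induce the same map, so $c$ dies in $B$.

(b) Let $W$ be the direct sum of all objects of $\mathcal T$, with the sum of their traces. Start with $B_p=E_p\times W$. The first saturation condition then holds, and it persists under enlargement.

Suppose we are given an index $p$, an object $E\in\mathcal T$, and morphisms $f,g:E\to B_p$. Define a diagram $E'_\bullet$ by $E'_q=E$ for $q\ge p$ and $E'_q=0$ otherwise. Because the index category is a poset, $f$ and $g$ extend to natural maps $E'_\bullet\rightrightarrows B_\bullet$. Applying Lemma 3 at every index enlarges the whole diagram to one in which $f_*=g_*$.

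The quadruples $(p,E,f,g)$ for a given diagram form a set. Well-order it and treat the quadruples successively, taking unions at limit stages. Call this one round. Perform $\kappa^+$ rounds and take the union.

Since $\kappa^+$ is regular, two morphisms from a small algebra into the final $B_p$ land in an earlier stage. The next round makes them agree on homology. Finally, the unital algebras produced by Lemma 3 are cofinal among the stages. ∎

**Proposition 5.** *There is a saturated algebra $B$, a directed union of unital algebras, for which $\chi:\mathcal C(B)\to\mathcal C(Y)$ is a quasi-isomorphism.*

*Proof.* A *$p$-cell* is a functor $x:S\to\mathcal T$, where $S\subset\mathbb Z$ has $p+1$ elements and its usual order. Its face $d_ix$ is obtained by deleting the $i$-th element of $S$, for $0\le i\le p$.

Write $x\le y$ if $y$ is a restriction of $x$. The cells form a poset, and $E_x=x(\min S)$ is a diagram of traced algebras on it.

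For a functor $\Psi$ from this poset to nonnegative chain complexes, let $K(\Psi)$ be the total complex of the double complex with columns
$$\bigoplus_{\dim x=p}\Psi(x)$$
and horizontal differential $\sum_i(-1)^i\Psi(x\le d_ix)$. The functor $K$ preserves objectwise quasi-isomorphisms.

*The complex $K(\mathcal C(E_\bullet))$ computes $\mathbb Q[G]\otimes^L_{\mathcal A}\mathcal C$.* Consider the complex of projective presheaves
$$Q_p=\bigoplus_{\dim x=p}\mathbb Q[\mathcal A(-,E_x)],$$
augmented to $\mathbb Q[G]$ by pulling back traces. Evaluated at $A\in\mathcal A$, the augmented complex splits as a sum over $\tau\in G(A)$. The summand for $\tau$ has as basis the pairs $(x,\varphi)$ with $\varphi:(A,\tau)\to E_x$ a morphism in $\mathcal T$, and it is augmented onto $\mathbb Q$.

A cycle in this augmented summand involves finitely many cells. Choose an integer smaller than all their indices. Prepend $(A,\tau)$ to each cell at that index, using $\varphi$ as the first arrow and the identity as the new $\varphi$. This is the usual cone, and its boundary is the given cycle.

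So $Q_\bullet$ is a projective resolution of $\mathbb Q[G]$, and $Q_\bullet\otimes_{\mathcal A}\mathcal C=K(\mathcal C(E_\bullet))$. By Proposition 2, the map
$$\mathrm{ev}:K(\mathcal C(E_\bullet))\to\mathcal C(Y),$$
given by $\chi$ on $0$-cells and zero on the others, is a quasi-isomorphism.

*Construction of $B$.* Adjoin a least element $\bot$ to the poset, with $E_\bot=0$. Apply Lemma 4(b) to get $E_\bullet\to B_\bullet$, and put $B=B_\bot$. We have chain maps
$$K(\mathcal C(E_\bullet))\xrightarrow{\ a\ }K(\mathcal C(B_\bullet))\xleftarrow{\ \iota\ }K(\text{constant }\mathcal C(B))\xrightarrow{\ e\ }\mathcal C(B).$$
Here $\iota$ comes from the morphisms $B_\bot\to B_x$, and $e$ sums the components on the $0$-cells. By Lemma 4(a), $\iota$ is a quasi-isomorphism.

All three maps commute with the maps to $\mathcal C(Y)$ defined by $\chi$. Hence $\pi=e_*\iota_*^{-1}a_*$ satisfies $\chi_*\pi=\mathrm{ev}_*$, which is bijective. It therefore suffices to prove that $\pi$ is surjective.

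Any class of $B$ has the form $v_*c$, with $E\in\mathcal T$, a morphism $v:E\to B$, and $c\in HC_*^{\mathbb Q}(E)$. Take a $0$-cell $x$ with $E_x=E$. Since $B_x$ is saturated, the structure map $E_x\to B_x$ and the composite $E\xrightarrow{v}B\to B_x$ agree on $c$.

Thus $a_*$ of the class $c$ placed at $x$ equals $\iota_*$ of the class $v_*c$ placed at $x$. So $\pi$ sends the former class to $v_*c$. ∎

## 5. Proofs of Theorem A and Corollary B

**Adding a unit.** Take $B$ from Proposition 5. Let $\Gamma$ be the algebra of $\mathbb N\times\mathbb N$ matrices over $k$ with finitely many nonzero entries in each row and each column.

We recall why $HC_*^{\mathbb Q}(\Gamma)=0$. A bijection $\mathbb N^2\cong\mathbb N$ defines the infinite repetition homomorphism $\Theta:\Gamma\to\Gamma$. The homomorphisms $\operatorname{diag}(\mathrm{id},\Theta,0)$ and $\operatorname{diag}(0,\Theta,0)$ into $M_3(\Gamma)$ are conjugate by a permutation of the underlying basis. By (F2) and (F3), the corner embedding of $\Gamma$ induces both zero and an isomorphism.

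Let $M_\infty(B)$ be the algebra of matrices over $B$ with finitely many nonzero entries. Set
$$A=M_\infty(B)\oplus\Gamma,\qquad (x,p)(y,q)=(xy+py+xq,\ pq).$$
Let $H$ act entrywise on $M_\infty(B)$ and through $\varepsilon$ on $\Gamma$. Then $A$ is a unital $H$-algebra. Put
$$\tau_A\big(m\otimes(x,p)\big)=\sum_i\tau_B(m\otimes x_{ii}).$$

This is a trace. The first identity in (1) is clear. For two elements of $M_\infty(B)$, the second follows from the same identity in $B$. For mixed pairs it follows from $\operatorname{Tr}(px)=\operatorname{Tr}(xp)$ and (2). For two elements of $\Gamma$, both sides vanish.

The corner embedding $B\to A$ is a morphism of traced algebras. By (F2) and passage to directed unions, $B\to M_\infty(B)$ is an isomorphism on $HC^{\mathbb Q}_*$. So is $M_\infty(B)\to A$, by (F4) and the vanishing for $\Gamma$. Hence
$$\chi_*:HC^{\mathbb Q}_*(A)\to HC_*(Y)$$
is an isomorphism.

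**Proof of Theorem A.** Since $A$ is unital, $\chi$ is a morphism of cyclic modules. By (F1) it is also an isomorphism on Hochschild homology. This proves (2).

Every small traced algebra maps to $A$. By (5), $\chi$ is onto in every degree, so $\gamma$ is injective on cochains. The isomorphism in (2) factors as
$$HC_n^{\mathbb Q}(A)\to HC_n(A/k)\to HC^n(X)^* .$$
The second map is therefore onto, so $\gamma$ is injective on $HC^n$. The same argument applies to $HH^n$. Periodic cohomology is the direct limit of cyclic cohomology along the periodicity operator, so injectivity holds there too. This proves (1).

Suppose $k$ is algebraic over $\mathbb Q$. Hochschild homology can be computed relative to any separable subalgebra [L, Theorem 1.2.13], and $k$ is a directed union of finite separable extensions of $\mathbb Q$. Thus $HH^{\mathbb Q}_*(A)=HH_*(A/k)$, and likewise for $HC_*$ by (F1). Taking $k$-duals in (2) gives (3). ∎

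**Proof of Corollary B.** (1) Apply Theorem A(3) over a field of definition $k_0\subset k$ that is algebraic over $\mathbb Q$, obtaining an algebra $A_0$. The formation of $X$, of its cohomology, and of $HC_*(A_0/k_0)$ commutes with extension of scalars. The perfect pairing between these finite-dimensional groups therefore stays perfect over $k$. So $A_0\otimes_{k_0}k$ is classifying.

(2) Take $A$ as constructed above. There is a unique $\xi$ with $c(A)=\gamma(\xi)$. Every small traced algebra $E$ maps to $A$, so $c(E)=\gamma(\xi)$ by naturality.

For an arbitrary traced algebra $B$, the difference $c(B)-\gamma(\xi)$ is a linear form on $HC_n(B/k)$. It vanishes on every class coming from a small $H$-subalgebra. All classes arise in this way, so it is zero. ∎

## 6. The arithmetic obstruction

We use Goodwillie's theorem [G]: a surjection of unital algebras over a field of characteristic zero, with nilpotent kernel, induces an isomorphism on periodic cyclic homology $HP_*$.

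**Proposition 6.** *Let $H$ be a cosemisimple Hopf algebra with a character $\delta$ such that $\tilde S^2=1$, and let $X=H^\natural_\delta$. Let $(u_{ij})\in M_N(H)$ satisfy $\Delta u_{ij}=\sum_lu_{il}\otimes u_{lj}$, with $(\varepsilon(u_{ij}))$ the identity matrix. If a classifying algebra exists, then $\lambda=\sum_i\delta(u_{ii})$ is algebraic over $\mathbb Q$.*

*Proof.* In this proof homology is taken over $k$.

The Hochschild complex of $X$ is the cobar complex computing $\operatorname{Cotor}_H(k,k)$. By cosemisimplicity its cohomology is $k$, in degree zero.

Let $A$ be classifying. By (F1) and duality, $HH_n(A)=0$ for $n>0$, and $\tau:HH_0(A)\to k$ is bijective. Connes' exact sequence then shows that $HP_0(A)\to HH_0(A)$ is bijective.

The formula $\rho(a)=(u_{ij}(a))$ defines a unital homomorphism $A\to M_N(A)$. Let $T=\operatorname{Tr}\circ\rho_*$ be the induced operator on homology. Since $\tau$ is $\delta$-invariant, $T=\lambda$ on $HH_0(A)$, and hence on $HP_0(A)$.

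Suppose that $\lambda$ is transcendental. Choose a derivation $\partial$ of $k$ with $\partial\lambda=1$. Let $k'=k[x]/(x^2)$, and let $\phi:k\to k'$ be the ring homomorphism $c\mapsto c+x\,\partial c$. Put
$$A'=A\otimes_{k,\phi}k',$$
and regard $A'$ as a $k$-algebra through the *constant* embedding $k\subset k'$.

The map $\rho$ extends $k'$-linearly to $A'$, so $T$ acts on the homology of $A'$. Reduction modulo $x$ is a $k$-algebra surjection $A'\to A$ with square-zero kernel, compatible with $\rho$. By Goodwillie's theorem, $HP_0(A')\cong HP_0(A)$, and $T=\lambda$ on this space.

Let $v\in HH_0(A')$ be the image of a generator of $HP_0(A')$. Then $Tv=\lambda v$, and $v$ is nonzero modulo $x$. On the other hand,
$$HH_0(A')=A'/[A',A']=HH_0(A)\otimes_{k,\phi}k'$$
is free of rank one over $k'$, and $T$ acts on it by $\phi(\lambda)=\lambda+x$. Thus $xv=0$. This is impossible, because $v$ generates this free module. ∎

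**Proof of Theorem C.** For cosemisimple $H$, the Hochschild cohomology of $H^\natural_\delta$ is $k$ in degree zero. So $HC^n(X)$ is $k$ for even $n$ and zero for odd $n$.

(1) Let $g$ generate $\mathbb Z$, and let $\delta(g)=\lambda$ be transcendental. Then $\tilde S(g)=\lambda g^{-1}$, so $\tilde S^2=1$. Apply Proposition 6 to the $1\times1$ matrix $(g)$.

(2) When $q$ is not a root of unity, $\mathcal O_q(SL_2)$ is cosemisimple. Let $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ be its fundamental matrix, with
$$S(a)=d,\quad S(b)=-q^{-1}b,\quad S(c)=-qc,\quad S(d)=a.$$
The modular character is given by $\delta(a)=q$, $\delta(d)=q^{-1}$ and $\delta(b)=\delta(c)=0$. The twisted antipode sends $a,b,c,d$ to $qd,-b,-c,q^{-1}a$, so it is an involution.

If a classifying algebra exists, then $q+q^{-1}$ is algebraic by Proposition 6, and hence so is $q$. Conversely, if $q$ is algebraic, all the data are defined over the number field $\mathbb Q(q)$, and Corollary B(1) applies. ∎

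## References

[BŞ] G. Böhm, D. Ştefan, *(Co)cyclic (co)homology of bialgebroids: an approach via (co)monads*, Comm. Math. Phys. 282 (2008).

[CM1] A. Connes, H. Moscovici, *Hopf algebras, cyclic cohomology and the transverse index theorem*, Comm. Math. Phys. 198 (1998).

[CM2] A. Connes, H. Moscovici, *Cyclic cohomology and Hopf algebras*, Lett. Math. Phys. 48 (1999); arXiv:math/9904154.

[CM3] A. Connes, H. Moscovici, *Cyclic cohomology and Hopf symmetry*, arXiv:math/0002125.

[Cr] M. Crainic, *Cyclic cohomology of Hopf algebras*, J. Pure Appl. Algebra 166 (2002).

[G] T. Goodwillie, *Cyclic homology, derivations, and the free loopspace*, Topology 24 (1985).

[HKRS] P. M. Hajac, M. Khalkhali, B. Rangipour, Y. Sommerhäuser, *Hopf-cyclic homology and cohomology with coefficients*, C. R. Math. Acad. Sci. Paris 338 (2004); arXiv:math/0306288.

[JŞ] P. Jara, D. Ştefan, *Hopf-cyclic homology and relative cyclic homology of Hopf–Galois extensions*, Proc. London Math. Soc. 93 (2006).

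[K] A. Kaygun, *Bialgebra cyclic homology with coefficients*, K-Theory 34 (2005); arXiv:math/0408094.

[KS] A. Kaygun, S. Sütlü, *A characteristic map for compact quantum groups*, arXiv:1507.07041.

[KT] D. Kan, W. Thurston, *Every connected space has the homology of a $K(\pi,1)$*, Topology 15 (1976).

[L] J.-L. Loday, *Cyclic Homology*, 2nd ed., Springer, 1998.

[Me] L. Menichi, *Connes–Moscovici characteristic map is a Lie algebra morphism*, arXiv:1002.1771.

[RSW] M. Ramzi, V. Sosnilo, C. Winges, *Every spectrum is the K-theory of a stable ∞-category*, arXiv:2401.06510.

[W] M. Wodzicki, *Excision in cyclic homology and in rational algebraic K-theory*, Ann. of Math. 129 (1989).
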